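\documentclass[letterpaper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{HIT}{Hilbert's Irreducibility Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}

\title{Individual denominators in Hilbert's 17th problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove lower bounds for the degrees of the rational functions in Hilbert's 17th problem, when each square may have its own denominator and the number of squares is unrestricted. For every even $d\geq 4$ we construct a rational form of degree $d$ in $n$ variables that is a sum of squares of real \emph{polynomials}, but such that every representation as a sum of squares of rational functions over $\Q$ has a denominator of degree at least $(n-4)(d/2-1)-1$. Thus denominators of bounded degree do not suffice to turn real sums of squares into rational ones, even for quartics. We also construct nonnegative forms for which every representation over $\R$ has a denominator of degree at least of order $nd$. Earlier lower bounds that grow with $n$ apply only to a common denominator.
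\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f$ be a nonnegative form of degree $d$ in $n$ variables with coefficients in $\Q$ or $\R$. Artin \cite{Artin} proved that there are nonzero polynomials $p_i,q_i$ over the same field with
\begin{equation}\label{eq:artin}
f \;=\; \sum_{i=1}^m \left(\frac{p_i}{q_i}\right)^2 .
\end{equation}
Lombardi, Perrucci and Roy bound the degrees in \eqref{eq:artin} by a tower of five exponentials \cite{LPR}. The known lower bounds concern a different quantity, the degree of a \emph{multiplier}, which is a nonzero sum of squares $g$ such that $gf$ is a sum of squares. Multipliers can need degree linear in $n$ for quartics \cite{BGP} and linear in $d$ for ternary forms \cite{BSV}, and the cases where a quadratic multiplier suffices were recently classified \cite{CP}. These results do not bound the individual $q_i$, because clearing denominators can multiply the degree by $m$, and $m$ is arbitrary. We know of no lower bound for $\max_i \deg(q_i)$ that grows with $n$.

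The field of coefficients also matters. Semidefinite programming finds sums of squares over $\R$, whereas exact certificates are usually sought over $\Q$. Scheiderer \cite{Sch} discovered rational forms that are sums of squares of real polynomials but not of rational ones; see \cite{CS, Lap} for further examples. This leads to a question of Roy, discussed in \cite[\S 3]{Sch}: which denominators are needed over $\Q$ when none are needed over $\R$? For his ternary examples Scheiderer showed that the least degree of a rational multiplier is $d-2$. This left open the possibility that, in fixed degree $d$, denominators of bounded degree always suffice.

We prove two lower bounds of order $nd$ for the individual denominators in \eqref{eq:artin}. The first, in Section~\ref{sec:rational}, is over $\Q$ and holds for forms that are sums of squares over $\R$. For quartics it gives a denominator of degree at least $n-5$, which rules out the possibility above. The second, in Section~\ref{sec:real}, is over $\R$. In both cases we show that some $p_i$ or $q_i$ even has an \emph{irreducible factor} of large degree. Section~\ref{sec:connections} compares the construction with earlier ones and interprets it in terms of orderings. Section~\ref{sec:comp} describes consequences for exact computation, and the limits of the method.

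Both proofs use a way of assigning signs to polynomials of low degree, which we set up now. For the commutative algebra, see \cite{Eis}.

Let $k$ be a subfield of an ordered field $R$. Grade $k[\underline{z}]=k[z_1,\hdots,z_n]$ by giving the variables positive integer weights, and write $\deg_w$ for the weighted degree. Unless we say otherwise, all weights are $1$. Let $g_1,\hdots,g_r$ be homogeneous of positive degree, and suppose that $J=\langle g_1,\hdots,g_r\rangle$ has codimension $r$. Then $g_1,\hdots,g_r$ is a regular sequence.

\begin{definition}
A zero $\xi\in R^n$ of $J$ is \textbf{$D$-generic} if every $p\in k[\underline{z}]$ with $\deg_w(p)\leq D$ and $p(\xi)=0$ belongs to $J$.
\end{definition}

Choose a graded vector space $B$ with $k[\underline{z}]=B\oplus J$, and write $g^a=g_1^{a_1}\cdots g_r^{a_r}$ for $a\in\N^r$. Every polynomial has a unique finite expansion
\begin{equation}\label{eq:expand}
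p\;=\;\sum_{a\in\N^r} p_a\, g^a \qquad\text{with } p_a\in B,
\end{equation}
and $\deg_w(p_a)\leq\deg_w(p)$ for all $a$. Indeed, the graded linear map $B\otimes k[Y_1,\hdots,Y_r]\to k[\underline{z}]$ sending $b\otimes Y^a$ to $bg^a$ is surjective, by induction on the degree. Its source and target have the same Hilbert series because the sequence is regular, so it is bijective.

Fix a $D$-generic zero $\xi$. For $p\neq 0$, let $\ord(p)$ be the lexicographically smallest $a$ with $p_a\neq 0$. The \textbf{leading coefficient} of $p$ is
\[ \lc(p)\;:=\;p_{\ord(p)}(\xi)\;\in\; R. \]

\begin{prop}\label{prop:lc}
Let $p,q\in k[\underline{z}]$ be nonzero.
\begin{enumerate}
\item[{\rm (a)}] If $\deg_w(p)\leq D$, then $\lc(p)\neq 0$.
\item[{\rm (b)}] If $\lc(p)$ and $\lc(q)$ are nonzero, then $\lc(pq)=\lc(p)\lc(q)$.
\item[{\rm (c)}] If $\lc(p)$ and $\lc(q)$ are positive, then $p+q\neq 0$ and $\lc(p+q)>0$.
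\end{enumerate}
\end{prop}

\begin{proof}
Let $a=\ord(p)$ and $b=\ord(q)$.

(a) The polynomial $p_a$ has weighted degree at most $D$ and is not in $J$, so $p_a(\xi)\neq 0$.

(b) Multiply the expansions of $p$ and $q$, and expand each product $p_{a'}q_{b'}$ as in \eqref{eq:expand}. The exponents that occur have the form $a'+b'+l$ with $a'\geq a$, $b'\geq b$ and $l\in\N^r$. Such an exponent is at least $a+b$, with equality only if $a'=a$, $b'=b$ and $l=0$. Hence $(pq)_{a+b}\equiv p_aq_b$ modulo $J$. Its value at $\xi$ is $\lc(p)\lc(q)\neq 0$. So $\ord(pq)=a+b$ and the formula follows.

(c) No exponent smaller than $\min\{a,b\}$ occurs in $p+q$. The coefficient at $\min\{a,b\}$ takes the value $\lc(p)$, $\lc(q)$ or $\lc(p)+\lc(q)$ at $\xi$, and each of these is positive.
\end{proof}

Initial forms of squares cannot cancel modulo a real radical ideal. This principle gives the upper degree bounds of Powers and Scheiderer \cite{PS} and of Vinzant \cite{Vin}. Our ideals $J$ are not real radical, but a $D$-generic zero makes them behave so up to degree $D$, and this gives lower bounds.

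\begin{prop}\label{prop:obstruction}
Suppose that $f\equiv -c\, g_r^{\,l}$ modulo $\langle g_1,\hdots,g_{r-1}\rangle$, where $l\in \N$, $c\in k[\underline{z}]$ and $c(\xi)>0$. Then $\lc(f)<0$. Moreover, $f$ has no representation \eqref{eq:artin} in which all $p_i$ and $q_i$ are products of polynomials in $k[\underline{z}]$ of weighted degree at most $D$.
\end{prop}

\begin{proof}
Every exponent in the expansion of an element of $\langle g_1,\hdots,g_{r-1}\rangle$ has a positive entry among its first $r-1$ entries, so it is larger than $(0,\hdots,0,l)$. Since $c_0(\xi)=c(\xi)\neq 0$, we get $\ord(f)=(0,\hdots,0,l)$ and $\lc(f)=-c(\xi)$.

A representation \eqref{eq:artin} gives the polynomial identity
\[ (-f)\prod_{j} q_j^2\;+\;\sum_i p_i^2\prod_{j\neq i}q_j^2\;=\;0. \]
If all $p_i$ and $q_i$ are products of polynomials of weighted degree at most $D$, then each of these $m+1$ terms has positive leading coefficient, by Proposition~\ref{prop:lc}(a) and (b). This contradicts part (c).
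\end{proof}

The top degree forms of the squares in \eqref{eq:artin} cannot cancel either. So every representation over $\Q$ or $\R$ satisfies
\begin{equation}\label{eq:numden}
\deg(p_i)\;\leq\;\deg(q_i)+d/2 \qquad\text{for all } i.
\end{equation}

\section{Sums of squares over the rationals}\label{sec:rational}

\begin{thm}\label{thm:Q}
Let $n\geq 7$ and let $d\geq 4$ be even. There is a form $f$ of degree $d$ in $n$ variables, with rational coefficients, that has the following properties.
\begin{enumerate}
\item[{\rm (a)}] It is a sum of squares of forms with real coefficients.
\item[{\rm (b)}] In every representation \eqref{eq:artin} over $\Q$, some $p_i$ or $q_i$ has an irreducible factor of degree at least $(n-3)(d/2-1)$. In particular, some $q_i$ has degree at least $(n-4)(d/2-1)-1$.
\end{enumerate}
\end{thm}

We need a complete intersection with a real zero that is generic up to high degree. It will be a union of lines in projective space, and the zero will be a point where two of the lines meet. We work over a general field, because Section~\ref{sec:real} uses the same construction.

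Let $k$ be a subfield of a real closed field $R_0$, and let $\kb$ be its algebraic closure in $R_0(\sqrt{-1})$. Let $\psi\in k[T]$ have degree $e\geq 2$ and leading coefficient $-1$. Let $P\in k[S]$ have degree $N$, and suppose that $P(\psi(T))$ has $eN$ distinct roots in $\kb$. These roots fall into $N$ \textbf{blocks} $\psi^{-1}(\alpha)$ of size $e$, one for each root $\alpha$ of $P$. A \textbf{transversal} is a set of $N$ roots that meets every block, and a \textbf{node} is a set of $N+1$ roots that meets every block.

\begin{definition}
The pair $(\psi,P)$ is \textbf{admissible} if the Galois group of $P(\psi(T))$ over $k$ acts transitively on the nodes, and some node is stable under the conjugation of $R_0(\sqrt{-1})$ over $R_0$.
\end{definition}

We identify a vector $x=(x_0,\hdots,x_{N+1})$ with the polynomial $x(T)=\sum_j x_jT^j$. Define
\[ Q_x(S)\;:=\;\Res_T\bigl(S-\psi(T),\,x(T)\bigr)\;=\;\prod_{\psi(\beta)=S}x(\beta). \]
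The Sylvester matrix shows that $Q_x(S)$ has degree at most $N+1$ in $S$, and that its coefficients are forms of degree $e$ in $k[\underline{x}]$. Write its remainder modulo $P(S)$ as
\begin{equation}\label{eq:rem}
h_0+h_1S+\hdots+h_{N-1}S^{N-1},
\end{equation}
and let $I=\langle h_0,\hdots,h_{N-1}\rangle\subset k[\underline{x}]$. For a transversal $\Lambda$, let $L_\Lambda\subset\kb^{\,N+2}$ be the two-dimensional space of all $x$ that are divisible by $\prod_{\beta\in\Lambda}(T-\beta)$. For a node $Z$, let $\xi_Z=\prod_{\beta\in Z}(T-\beta)$, viewed as a point of $\kb^{\,N+2}$.

\begin{lemma}\label{lem:curve}
The ideal $I$ has codimension $N$. It consists of the polynomials in $k[\underline{x}]$ that vanish on every $L_\Lambda$.
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:rem} at the $N$ distinct roots of $P$. Since the Vandermonde matrix is invertible, the ideal $I\kb[\underline{x}]$ is generated by the $N$ products
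\[ Q_x(\alpha)\;=\;\prod_{\beta\in\psi^{-1}(\alpha)}x(\beta),\qquad P(\alpha)=0. \]
These all vanish exactly when $x(T)$ has a root in every block. So the variety of $I$ is the union of the spaces $L_\Lambda$, and it has codimension $N$.

At a general point of $L_\Lambda$ we have $x(\beta)\neq 0$ for every root $\beta\notin\Lambda$. Near such a point the ideal is generated by the linearly independent linear forms $x(\beta)$ with $\beta\in\Lambda$. Thus $I\kb[\underline{x}]$ is a generically reduced complete intersection. It has no embedded primes, so it is radical. The claim follows from the Nullstellensatz and the equality $I\kb[\underline{x}]\cap k[\underline{x}]=I$.
\end{proof}

Let $\theta$ be an indeterminate, and give $R=R_0(\theta)$ any ordering.

\begin{lemma}\label{lem:generic}
Let $(\psi,P)$ be admissible, and let $Z$ be a node that is stable under conjugation. Then $\theta\xi_Z\in R^{N+2}$ is a $D$-generic zero of $I$ for $D=N(e-1)-1$.
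\end{lemma}

\begin{proof}
The coordinates of $\xi_Z$ lie in $R_0$ because $Z$ is stable under conjugation. Since $Z$ contains a transversal, $\xi_Z$ and $\theta\xi_Z$ are zeros of $I$.

Let $p\in k[\underline{x}]$ have degree at most $D$ and vanish at $\theta\xi_Z$. Then each homogeneous component of $p$ vanishes at $\xi_Z$, so we may assume that $p$ is a form. Applying the Galois group, we see that $p(\xi_{Z'})=0$ for every node $Z'$.

Fix a transversal $\Lambda$. For each of the $N(e-1)$ roots $\beta\notin\Lambda$, the set $\Lambda\cup\{\beta\}$ is a node. The corresponding points $\xi_{\Lambda\cup\{\beta\}}$ lie in $L_\Lambda$, and no two of them are proportional. The restriction of $p$ to $L_\Lambda$ is therefore a binary form of degree less than $N(e-1)$ with $N(e-1)$ distinct projective zeros, so it is zero. By Lemma~\ref{lem:curve}, $p\in I$.
\end{proof}

Next we produce admissible pairs. For $N\geq 4$, put
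\[ P_{\sigma,\tau}(S)\;=\;\sigma\,(2S^N-1)+\tau\, S(S-1). \]

\begin{lemma}\label{lem:exist}
Let $e\geq 2$ and $N\geq 4$. There is a polynomial $\psi\in\Q[T]$ of degree $e$, with leading coefficient $-1$, such that the following hold.
\begin{enumerate}
\item[{\rm (a)}] If $e$ is even, then $\psi<0$ on $\R$.
\item[{\rm (b)}] The pair $(\psi,P_{\sigma,\tau})$ is admissible over the rational function field $k=\R(\sigma,\tau)$, for a suitable real closure $R_0$ of $k$.
\item[{\rm (c)}] For some $\tau_0\in\Q$, the pair $(\psi,P_{1,\tau_0})$ is admissible over $k=\Q$, with $R_0=\R$. The stable node can be chosen to contain two nonreal conjugate roots $\beta,\overline{\beta}$ from one block.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $-T^e+T/8$ has $e-1$ distinct critical values $v_1,\hdots,v_{e-1}$, each of modulus less than $1/8$. We take
\[ \psi(T)=-T^e+T/8-c \]
for a rational number $c\in(1/8,1/4)$ to be chosen below. All real critical values of $\psi$ lie in $(-3/8,0)$. Hence for $\alpha\geq 0$ the equation $\psi(T)=\alpha$ has no real root if $e$ is even, and exactly one if $e$ is odd. In both cases it has a nonreal root. For $\alpha\leq -3/8$ it has a real root. In particular (a) holds.

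\smallskip
\emph{The Galois group.} Consider the rational function $\pi(S)=(1-2S^N)/(S(S-1))$, which has degree $N$ and satisfies $\pi(\infty)=\infty$. The roots of $P_{1,\tau}(\psi(T))$ are the solutions of $\pi(\psi(T))=\tau$. So they are distinct, and their Galois group $G$ over $\C(\tau)$ is the monodromy group of $\pi\circ\psi:\proj^1\to\proj^1$. This group is transitive on the roots, hence on the blocks.

For all but finitely many $c$, the value $\tau_1=\pi(v_1-c)$ is finite, is not a critical value of $\pi$, and differs from $\pi(v_j-c)$ for all $j\neq 1$. For the last condition, note that a nonconstant rational function is not periodic. Fix such a $c$. Then $\pi\circ\psi$ has exactly one ramification point over $\tau_1$, and it is a simple critical point of $\psi$. The local monodromy at $\tau_1$ is thus a transposition of two roots in one block $\psi^{-1}(\alpha)$.

The stabilizer of this block is the Galois group over $\C(\tau,\alpha)=\C(\alpha)$. It acts on the block as the monodromy group of $\psi$. That group is transitive and generated by transpositions, so it is the full symmetric group. By conjugating our transposition, we find that $G$ contains every transposition within this block, and then every transposition within any block. A node consists of two roots from one block and one root from each other block. Therefore $G$ is transitive on the nodes. The Galois groups over $\Q(\tau)$ and $\R(\tau)$ contain $G$, so they are transitive on the nodes as well.

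\smallskip
\emph{A stable node.} The polynomial $2S^N-1$ has simple roots. Its real roots are $2^{-1/N}$ and, if $N$ is even, $-2^{-1/N}$. So there is a rational $\eta>0$ such that, for real $\tau$ with $|\tau|<\eta$, the polynomial $P_{1,\tau}$ has one root $\alpha\in(0,1)$ and any other real root is less than $-3/8$. Choose two nonreal conjugate roots in the block over $\alpha$. Choose a real root in the block over the other real root of $P_{1,\tau}$, if there is one. For each pair of conjugate nonreal roots of $P_{1,\tau}$, choose a conjugate pair of roots from the two blocks over them. The result is a node that is stable under conjugation. By Tarski's transfer principle, the same choices are possible over any real closed field.

\smallskip
For (b), note that $P_{\sigma,\tau}=\sigma P_{1,\tau/\sigma}$ and that $\R(\sigma,\tau)$ is purely transcendental over $\R(\tau/\sigma)$. So the Galois group is unchanged. Order $\R(\sigma,\tau)$ so that $|\tau/\sigma|<\eta$, and let $R_0$ be its real closure.

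For (c) we use the following classical result.

\begin{HIT}[{see \cite[Ch.~3]{Serre}}]
Let $F\in\Q(y)[T]$ have distinct roots. For infinitely many integers $y_0$, the polynomial $F(y_0,T)$ has the same degree and distinct roots, and specializing the roots identifies the Galois group of $F$ over $\Q(y)$ with that of $F(y_0,T)$ over $\Q$.
\end{HIT}

Apply this to $F=P_{1,1/y}(\psi(T))$, choose $|y_0|>1/\eta$, and put $\tau_0=1/y_0$. Since $\psi$ does not depend on $y$, specialization takes blocks to blocks. So the Galois group over $\Q$ is transitive on the nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Put $e=d/2$ and $N=n-3$. Take the admissible pair over $\Q$ and the node $Z\supset\{\beta,\overline{\beta}\}$ from Lemma~\ref{lem:exist}(c). The form $f$ will be in the $n$ variables $x_0,\hdots,x_{N+1},u$.

The number $\alpha=\psi(\beta)=\psi(\overline{\beta})$ is real. Let
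\[ r(x)\;=\prod_{\gamma\,\in\,\psi^{-1}(\alpha)\setminus\{\beta,\overline{\beta}\}}x(\gamma). \]
This is a real form of degree $e-2$. None of these roots $\gamma$ lies in $Z$, so $r(\xi_Z)\neq 0$. The form
\begin{equation}\label{eq:twosq}
r\cdot\sum_{j=0}^{N-1}\alpha^jh_j\;=\;r\cdot Q_x(\alpha)\;=\;r^2\,x(\beta)\,x(\overline{\beta})
\end{equation}
is a sum of two squares of real forms.

Let $\rho$ be the sum of the squares of all monomials of degree $e-2$ in $x$. Fix a rational $\delta>0$ with $\delta\rho(\xi_Z)<r(\xi_Z)^2$. Choose rational forms $a_0,\hdots,a_{N-1}$ of degree $e-2$ for which the differences $b_j=a_j-\alpha^jr$ are so small that
\begin{enumerate}
\item[(i)] $\delta\rho-\sum_jb_j^2$ is a sum of squares of real forms, and
\item[(ii)] the rational form $c=\sum_ja_j^2-\delta\rho$ satisfies $c(\xi_Z)>0$.
\end{enumerate}
Condition (i) holds for small $b_j$ because $\delta\rho$ has a positive definite Gram matrix. Condition (ii) holds because $a_0$ is close to $r$. Define
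\[ f\;=\;\sum_{j}h_j^2\;+\;2u^2\sum_ja_jh_j\;+\;\delta\rho\,u^4. \]
This is a rational form of degree $2e=d$. Completing the squares in one way gives
\[ f\;=\;\sum_j(h_j+u^2b_j)^2\;+\;2u^2\,r\sum_j\alpha^jh_j\;+\;u^4\Bigl(\delta\rho-\sum_jb_j^2\Bigr). \]
By \eqref{eq:twosq} and (i), this proves (a).

Completing them in another way gives
\[ f\;=\;\sum_j(h_j+u^2a_j)^2\;-\;c\,u^4. \]
The $N+1$ forms $h_0+u^2a_0,\ \hdots,\ h_{N-1}+u^2a_{N-1},\ u$ generate the ideal $J=I+\langle u\rangle$ of $\Q[\underline{x},u]$, which has codimension $N+1$. By Lemma~\ref{lem:generic}, the point $\xi=(\theta\xi_Z,0)$ is a $D$-generic zero of $J$ for $D=N(e-1)-1$. By (ii), $c(\xi)=\theta^{2e-4}c(\xi_Z)>0$. Proposition~\ref{prop:obstruction} now shows that in any representation over $\Q$, some $p_i$ or $q_i$ has an irreducible factor of degree at least $N(e-1)=(n-3)(d/2-1)$. By \eqref{eq:numden}, some $q_i$ has degree at least $N(e-1)-e=(n-4)(d/2-1)-1$.
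\end{proof}

\begin{cor}\label{cor:mult}
Let $f$ be the form constructed above. If $g\neq 0$ and $gf$ are sums of squares of rational polynomials, then $\deg(g)\geq(n-4)(d-2)-2$.
\end{cor}

\begin{proof}
If $\deg(gf)\leq 2D$, then $g$ and $gf$ are sums of squares of polynomials of degree at most $D$. By Proposition~\ref{prop:lc}, both have positive leading coefficient, while $\lc(gf)=\lc(g)\lc(f)<0$. So the even number $\deg(gf)$ is at least $2D+2=(n-3)(d-2)$.
\end{proof}

\subsection*{Example: An explicit quartic}

Let $N\geq 5$ be prime to $6$. Let $a(S)$ and $b(S)$ be polynomials of degrees $(N+1)/2$ and $(N-1)/2$ with indeterminate coefficients. Together with $u$ this makes $n=N+3$ variables. Define quadratic forms $E_0,\hdots,E_{N-1}$ with integer coefficients by
\[ a(S)^2+(1+S)\,b(S)^2+u^2\;\equiv\;\sum_{j=0}^{N-1}E_jS^j \pmod{S^N-2}, \]
and put
\[ f\;=\;4N\sum_{j=0}^{N-1}E_j^2\;-\;u^4. \]

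This quartic is a sum of squares over $\R$. To see this, let $\alpha=2^{1/N}$ and $\gamma=a(\alpha)^2+(1+\alpha)b(\alpha)^2$, so that $\sum_j\alpha^jE_j=\gamma+u^2$. Then
\[ f\;=\;\Bigl(4N\sum_jE_j^2-\bigl(\textstyle\sum_j\alpha^jE_j\bigr)^2\Bigr)\;+\;\gamma^2\;+\;2\gamma u^2. \]
The first term is a positive semidefinite quadratic form in the $E_j$, because $\sum_j\alpha^{2j}\leq 4N$.

Now take $\psi=-T^2-1$ and $P=S^N-2$. Under the linear change of coordinates $x(T)=a(\psi(T))+T\,b(\psi(T))$, we have $Q_x(S)=a(S)^2+(1+S)b(S)^2$. We check that $(\psi,P)$ is admissible over $\Q$. The roots of $-P(\psi(T))=(T^2+1)^N+2$ are distinct, and the blocks are the pairs $\pm\beta$. The Galois group is transitive on the blocks because $P$ is irreducible. Modulo $3$, the polynomial $(T^2+1)^N+2$ is $T^2$ times a squarefree polynomial prime to $T$. Its constant term is $3$, so over $\Z_3$ it is the product of an Eisenstein quadratic and a factor with unramified splitting field. The inertia group at $3$ therefore exchanges the two roots of positive valuation, which form a block, and fixes the others. This gives transitivity on the nodes. A stable node exists because $\alpha$ is the only real root of $P$.

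Proposition~\ref{prop:obstruction} applies to the sequence $E_0,\hdots,E_{N-1},u$ with $D=N-1$. Thus every representation of $f$ over $\Q$ has a denominator of degree at least $n-5$.

\section{Individual denominators over the reals}\label{sec:real}

The field $\R$ has no large Galois groups. We recover them by regarding two of the variables as elements of the ground field. The new difficulty is that the form must be nonnegative for all values of these two variables, and must have low degree in them. Define
\[ \Delta(n,d)\;=\;\begin{cases}
(n-7)/2 & \text{if } d=4,\\
(n-5)(d/2-2) & \text{if } d\equiv 2 \pmod 4,\\
(n-5)(d/2-3) & \text{if } d\equiv 0 \pmod 4 \text{ and } d\geq 8.
\end{cases} \]

\begin{thm}\label{thm:R}
Let $n\geq 11$ and let $d\geq 4$ be even. There is a nonnegative form $f$ of degree $d$ in $n$ variables such that, in every representation \eqref{eq:artin} over $\R$, some $p_i$ or $q_i$ has an irreducible factor of degree at least $\Delta(n,d)$. In particular, some $q_i$ has degree at least $\Delta(n,d)-d/2$.
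\end{thm}

In this section $e$ is even and $\psi$ is the polynomial from Lemma~\ref{lem:exist}. We write $Q_x(S)=\sum_jQ_jS^j$.

\begin{lemma}\label{lem:positive}
Let $x,u,\sigma,\tau,\lambda$ be real, and let $E(S)=\sum_{j=0}^{M-1}E_jS^j$ be a real polynomial of the form
\[ E(S)\;=\;\lambda\,\bigl(Q_x(S)+u^e\bigr)-A(S)\,P_{\sigma,\tau}(S)\qquad\text{with } A\in\R[S]. \]
Then $M\sum_jE_j^2\geq\lambda^2u^{2e}$.
\end{lemma}

\begin{proof}
We have $P_{\sigma,\tau}(0)=-\sigma$ and $P_{\sigma,\tau}(1)=\sigma$, so $P_{\sigma,\tau}$ vanishes at some $\alpha\in[0,1]$. By Lemma~\ref{lem:exist}(a), the roots of $\psi(T)=\alpha$ come in nonreal conjugate pairs. Hence $Q_x(\alpha)\geq 0$. The Cauchy--Schwarz inequality gives
\[ M\sum_jE_j^2\;\geq\;E(\alpha)^2\;=\;\lambda^2\bigl(Q_x(\alpha)+u^e\bigr)^2\;\geq\;\lambda^2u^{2e}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Let $k=\R(\sigma,\tau)$. In each case below we specify $e$ and $N\geq 4$, and use the admissible pair $(\psi,P_{\sigma,\tau})$ from Lemma~\ref{lem:exist}(b). By Lemma~\ref{lem:generic}, its ideal $I\subset k[\underline{x}]$ has a $D$-generic zero $\theta\xi_Z$ with $D=N(e-1)-1$. We regard a real polynomial in $\sigma,\tau$ and the other variables as a polynomial over $k$ in the other variables.

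\smallskip
\emph{Case 1: $d\equiv 2\pmod 4$.} Put $e=d/2-1$ and $N=n-5$. The $n$ variables are $x_0,\hdots,x_{N+1},u,\sigma,\tau$. Let
\[ E(S)\;=\;2\sigma\bigl(Q_x(S)+u^e\bigr)-(Q_{N+1}S+Q_N)\,P_{\sigma,\tau}(S). \]
Since $N\geq 4$, the terms in $S^{N+1}$ and $S^N$ cancel. So $E(S)=\sum_{j=0}^{N-1}E_jS^j$, where each $E_j$ is a real form of degree $e+1$. By Lemma~\ref{lem:positive},
\[ f\;=\;N\sum_{j=0}^{N-1}E_j^2\;-\;4\sigma^2u^{2e} \]
is a nonnegative form. Its degree is $2e+2=d$.

Over $k$, comparison with \eqref{eq:rem} gives $E_0=2\sigma(h_0+u^e)$ and $E_j=2\sigma h_j$ for $j\geq 1$. Thus $E_0,\hdots,E_{N-1},u$ are $N+1$ homogeneous elements of $k[\underline{x},u]$ that generate $I+\langle u\rangle$. This ideal has codimension $N+1$, and $(\theta\xi_Z,0)$ is a $D$-generic zero of it. Proposition~\ref{prop:obstruction} applies with $c=4\sigma^2$. Hence in any representation over $\R$, some $p_i$ or $q_i$ has an irreducible factor whose degree in the variables $x,u$ is at least $N(e-1)=\Delta(n,d)$.

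\smallskip
\emph{Case 2: $d\equiv 0\pmod 4$ and $d\geq 8$.} Take the form of degree $d-2$ from Case 1 and multiply it by $\sigma^2$. The same argument applies with $c=4\sigma^4$, and $\Delta(n,d-2)=\Delta(n,d)$.

\smallskip
\emph{Case 3: $d=4$.} Put $e=2$ and $N=n-7$, and use two more variables $s,t$. Let
\[ E(S)\;=\;Q_x(S)+u^2-(sS+t)\,P_{\sigma,\tau}(S)\;=\;\sum_{j=0}^{N+1}E_jS^j. \]
Each $E_j$ is a real quadratic form in the $n$ variables. By Lemma~\ref{lem:positive}, the quartic
\[ f\;=\;(N+2)\sum_{j=0}^{N+1}E_j^2\;-\;u^4 \]
is nonnegative.

Grade $k[\underline{x},u,s,t]$ by giving $s,t$ weight $2$ and the other variables weight $1$. Then each $E_j$ is homogeneous. We have $E_{N+1}=Q_{N+1}-2\sigma s$ and $E_N=Q_N-2\sigma t$. Modulo these two elements and $u$, the polynomial $E(S)$ equals the remainder \eqref{eq:rem}. So the $N+3$ elements $E_0,\hdots,E_{N+1},u$ generate the ideal
\[ J\;=\;I+\Bigl\langle u,\;\; s-\frac{Q_{N+1}}{2\sigma},\;\; t-\frac{Q_N}{2\sigma}\Bigr\rangle, \]
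which has codimension $N+3$. The point $\theta\xi_Z$ extends uniquely to a zero $\xi$ of $J$. Modulo $J$, any polynomial of weighted degree at most $D$ equals a polynomial in $x$ of degree at most $D$. Therefore $\xi$ is $D$-generic, where now $D=N-1$.

A real polynomial of degree less than $N/2$ has weighted degree at most $N-1$. By Proposition~\ref{prop:obstruction} with $c=1$, some $p_i$ or $q_i$ has an irreducible factor of degree at least $N/2=\Delta(n,4)$.

\smallskip
In all three cases, the last statement of the theorem follows from \eqref{eq:numden}.
\end{proof}

\section{Connections to nodal curves and orderings}\label{sec:connections}

The ideal $I$ defines a curve in $\proj^{N+1}$ made of $e^N$ lines, and the points $\xi_Z$ are its singular points. The real point that we use is the intersection of two conjugate lines.

Two earlier ideas meet here. Blekherman, Smith and Velasco \cite{BSV} obtain lower bounds for multipliers from curves with so many solitary real nodes that no nonzero form of low degree on the curve vanishes at all of them. Scheiderer \cite{Sch} works with a plane curve made of Galois conjugate lines, where a rational form that vanishes at one real intersection point must vanish at all of its conjugates. His curves are of the type obtained here for $N=1$. Taking $N$ equations places $N(e-1)$ nodes on each line, which makes the bound grow with the number of variables. Since all the nodes are conjugate, a \emph{single} real point detects every polynomial of low degree. It then detects every product of such polynomials, and this is why the number of denominators does not matter.

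The lower bound of \cite{BGP} is sometimes quoted as a bound on individual denominators, as in \cite[\S 1.3]{LPR}. What is proved in \cite{BGP} is a bound on multipliers, obtained by passing to a strictly positive perturbation. No such perturbation can give our statements about irreducible factors, because of the following theorem of Reznick.

\begin{thm}[\cite{Rez}]
If $f\in\R[z_1,\hdots,z_n]$ is a positive definite form, then for all large $l$ the form $(z_1^2+\hdots+z_n^2)^lf$ is a sum of even powers of real linear forms.
\end{thm}

So a positive definite form has a representation \eqref{eq:artin} over $\R$ in which all irreducible factors have degree at most two. Theorem~\ref{thm:R} shows that for forms with zeros, no constant can replace two.

Artin's proof rests on the fact that a nonnegative polynomial is nonnegative in every ordering of the field of rational functions. Our construction shows that this fails for orderings of bounded degree, even when that degree is linear in $n$.

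\begin{cor}\label{cor:order}
Let $4\leq l\leq(n-8)/2$. There is a nonnegative quartic $f$ in $n$ variables, and a total order on the real vector space of polynomials of degree at most $l$, such that
\begin{enumerate}
\item[{\rm (a)}] sums and positive scalar multiples of positive elements are positive,
\item[{\rm (b)}] a product of positive elements is positive whenever it has degree at most $l$, and
\item[{\rm (c)}] $f$ is negative.
\end{enumerate}
\end{cor}

\begin{proof}
Take $f$ from Case 3 of the proof of Theorem~\ref{thm:R}, and call $p$ positive if $\lc(p)>0$. A polynomial of degree at most $l$ has weighted degree at most $n-8=D$. Now apply Propositions~\ref{prop:lc} and \ref{prop:obstruction}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:order} is a degree lower bound for step-by-step proofs of inequalities, of the kind studied in \cite{CLR, GHP, GV}. Suppose a proof may use the nonnegativity of squares, add and multiply inequalities, cancel positive factors, and split into cases according to the sign of a polynomial. As long as all degrees are at most $l$, each of these steps is valid in the order above. So no proof of this kind, of any length, derives $f\geq 0$ in degree $l$.
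\end{remark}

\section{Computation}\label{sec:comp}

A standard way to certify that a rational form is nonnegative is to compute a Gram matrix numerically and round it \cite{PP}. When this fails, one introduces a multiplier and tries again \cite{KLYZ}. For the quartics of Theorem~\ref{thm:Q}, a real Gram matrix of size $\binom{n+1}{2}$ exists with no multiplier at all. By Corollary~\ref{cor:mult}, a rational certificate needs a multiplier of degree at least $2n-10$. The corresponding Gram matrix is indexed by the monomials of some degree at least $n-3$, and there are at least $\binom{2n-4}{n-1}$ of them. So asking for rational coefficients can raise the size of this semidefinite program from polynomial to exponential in $n$. By Theorem~\ref{thm:Q}, using many different denominators does not keep the degree bounded either.

The bound in Lemma~\ref{lem:generic} is exact. For a transversal $\Lambda$, the form $\prod_{\beta\notin\Lambda}x(\beta)$ has degree $N(e-1)$. It vanishes at every $\xi_Z$ but not on $L_\Lambda$. The span of these forms is stable under the Galois group, so it has a basis defined over $k$, and some member of this basis is not in $I$. Hence these curves cannot give a better value of $D$.

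Our results show that the individual denominators must grow at least linearly in $n$ and in $d$. They do not determine the true rate of growth. In particular, we do not know whether degree polynomial in $n$ and $d$ always suffices, over $\R$ or over $\Q$.

\begin{thebibliography}{KLYZ}\setlength{\itemsep}{-.5mm}

\bibitem[A]{Artin} E. Artin, \textit{\"Uber die Zerlegung definiter Funktionen in Quadrate.} Abh. Math. Sem. Univ. Hamburg 5 (1927), 100--115.
\bibitem[BGP]{BGP} G. Blekherman, J. Gouveia, J. Pfeiffer, \textit{Sums of squares on the hypercube.} Math. Z. 284 (2016), 41--54.
\bibitem[BSV]{BSV} G. Blekherman, G. G. Smith, M. Velasco, \textit{Sharp degree bounds for sum-of-squares certificates on projective curves.} J. Math. Pures Appl. 129 (2019), 61--86.
\bibitem[CS]{CS} J. Capco, C. Scheiderer, \textit{Two remarks on sums of squares with rational coefficients.} arXiv:1905.13282.
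\bibitem[CP]{CP} N. Coleman, D. V. Pasechnik, \textit{The cases of Hilbert 17th Problem where a quadratic multiplier suffices.} arXiv:2612.43148.
\bibitem[CLR]{CLR} M. Coste, H. Lombardi, M.-F. Roy, \textit{Dynamical method in algebra: effective Nullstellens\"atze.} Ann. Pure Appl. Logic 111 (2001), 203--256.
\bibitem[E]{Eis} D. Eisenbud, \textit{Commutative algebra with a view toward algebraic geometry.} Graduate Texts in Mathematics 150, Springer, 1995.
\bibitem[GHP]{GHP} D. Grigoriev, E. A. Hirsch, D. V. Pasechnik, \textit{Complexity of semialgebraic proofs.} Mosc. Math. J. 2 (2002), 647--679.
\bibitem[GV]{GV} D. Grigoriev, N. Vorobjov, \textit{Complexity of Null- and Positivstellensatz proofs.} Ann. Pure Appl. Logic 113 (2002), 153--160.
\bibitem[KLYZ]{KLYZ} E. Kaltofen, B. Li, Z. Yang, L. Zhi, \textit{Exact certification in global polynomial optimization via sums-of-squares of rational functions with rational coefficients.} J. Symbolic Comput. 47 (2012), 1--15.
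\bibitem[L]{Lap} S. Laplagne, \textit{Sum of squares decomposition of positive polynomials with rational coefficients.} arXiv:2312.16801.
\bibitem[LPR]{LPR} H. Lombardi, D. Perrucci, M.-F. Roy, \textit{An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem.} Mem. Amer. Math. Soc. 263 (2020), no. 1277. arXiv:1404.2338.
\bibitem[PP]{PP} H. Peyrl, P. A. Parrilo, \textit{Computing sum of squares decompositions with rational coefficients.} Theoret. Comput. Sci. 409 (2008), 269--281.
\bibitem[PS]{PS} V. Powers, C. Scheiderer, \textit{The moment problem for non-compact semialgebraic sets.} Adv. Geom. 1 (2001), 71--88.
\bibitem[R]{Rez} B. Reznick, \textit{Uniform denominators in Hilbert's seventeenth problem.} Math. Z. 220 (1995), 75--97.
\bibitem[S]{Sch} C. Scheiderer, \textit{Sums of squares of polynomials with rational coefficients.} J. Eur. Math. Soc. 18 (2016), 1495--1513. arXiv:1209.2976.
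\bibitem[Se]{Serre} J.-P. Serre, \textit{Topics in Galois theory.} Jones and Bartlett, Boston, 1992.
\bibitem[V]{Vin} C. Vinzant, \textit{Real radical initial ideals.} J. Algebra 352 (2012), 392--407. arXiv:0912.2801.

\end{thebibliography}
\end{document}
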